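\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{On the effect of the host graph on randomly planted 3-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To plant a random 3-coloring in a host graph, one colors its vertices independently at random and deletes the monochromatic edges. David and Feige~[2016] showed that the resulting graph can be 3-colored in polynomial time when the host is a regular spectral expander, and asked whether this is true for every regular host. We give a conditional negative answer and a matching algorithm. For $d$-regular hosts on $n$ vertices, time $2^{O(n/d)}\poly(n)$ suffices. For every $d$ above some constant, time $2^{\Omega(n/d)}$ is necessary, assuming exponential hardness of either noisy XOR (sparse LPN) or planted $k$-SAT. Polynomial time is then possible exactly when $d=\Omega(n/\log n)$. We also show that a positive answer to the question would invert random local functions in polynomial time.

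Earlier hardness results for planted 3-coloring rely on an adversary who chooses the coloring or sees it. Our adversary moves first, and hides the random coloring among decoys from which it cannot be told apart.
\end{abstract}

\section{Introduction}

Although 3-coloring is NP-hard, graphs that are built around a random 3-coloring tend to be easy to color. Blum and Spencer~\cite{BS} and Alon and Kahale~\cite{AK} proved this when the edges are random too. David and Feige~\cite{DF} separated the two sources of randomness. In their \emph{hosted coloring} framework a coloring is planted in a host graph, and each of the two may be random or adversarial. They found that a random coloring makes the problem easy on every good spectral expander, whereas an adversarial coloring can make it NP-hard even on a random host.

This led them to ask whether the host matters at all: can a random planting in an \emph{arbitrary} regular graph be 3-colored in polynomial time? They observed that it can if the degree is linear, and they expected a negative answer in general. We confirm this expectation under average-case hypotheses, and determine for which degrees the host matters.

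\subsection{The model and the hypotheses}

For a graph $H$ and a map $\chi:V(H)\to\{0,1,2\}$, let $H_\chi$ be $H$ without its monochromatic edges. Throughout, $nd$ is even.

\begin{defn}
A randomized algorithm \emph{handles} the pair $(n,d)$ if the following holds for every $d$-regular graph $H$ on $n$ vertices. Given $d$ and $H_\chi$, where $\chi$ is uniformly random, it outputs a legal 3-coloring of $H_\chi$ with probability at least $1/2$.
\end{defn}

The algorithm does not see $H$ and need not return $\chi$. This is the model $H_A/P_R$ of~\cite{DF} with the expansion requirement removed. Our reductions start from the following problem.

\begin{defn}
Let $0<\beta<1$ be rational. A \emph{$\beta$-planted instance} over a domain $\Sigma$ has a hidden assignment $x\in\Sigma^N$ and nonempty \emph{scopes} $S_1,\dots,S_m\subseteq[N]$. Each scope has a \emph{table} $T_i\subseteq\Sigma^{S_i}$. The table contains $x|_{S_i}$, and contains every other pattern independently with probability $1-\beta$. The input consists of the scopes and the tables. An assignment $z$ \emph{satisfies} constraint $i$ if $z|_{S_i}\in T_i$.
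\end{defn}

Either one of the next two hypotheses suffices for our lower bound.

In \emph{noisy $K$-XOR at density $C$} one receives $CN$ samples. Each is a uniform tuple in $[N]^K$ with a label $\pm1$. In the planted case there is a uniform $x\in\{\pm1\}^N$, and the label is the product of $x$ over the tuple, flipped with probability $1/4$. In the null case the labels are uniform.

\begin{hyp}\label{h:xor}
There is an odd $K\ge7$ for which infinitely many constants $C$ have the following property. Every randomized algorithm running in time $2^{N/C^{0.7}}$ distinguishes the two cases with advantage below $1/10$, for all large $N$.
\end{hyp}

This is a form of the assumption of Feige~\cite{Fei} and Alekhnovich~\cite{Ale}. The known algorithms~\cite{RRS,SH} and the lower bounds against sum-of-squares and low-degree methods~\cite{KMOW,SH} point to the exponent $N/C^{2/(K-2)}$, up to logarithmic factors. That is at least $N/C^{0.4}$, so the hypothesis has room to spare.

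In \emph{planted $k$-SAT at density $\Delta$} one receives $\Delta N$ independent clauses. Each is uniform among the $k$-clauses satisfied by a hidden uniform assignment.

\begin{hyp}\label{h:sat}
There are constants $k,\Delta,\epsilon>0$ with the following property. Every randomized algorithm running in time $2^{\epsilon N}$ has probability below $1/3$ of finding an assignment that violates at most $\epsilon N$ clauses, for all large $N$.
\end{hyp}

Near the satisfiability threshold, the best known algorithms for finding a satisfying assignment take time $2^{(1-o_k(1))N}$~\cite{Vya,LY}.

\subsection{Main results}

\begin{thm}\label{t:lower}
Assume Hypothesis~\ref{h:xor} or Hypothesis~\ref{h:sat}. Then there are constants $c,d_0>0$ such that no algorithm handles, in time $2^{cn/d}$, infinitely many pairs $(n,d)$ with $d_0\le d\le cn/\log_2 n$.
\end{thm}

\begin{thm}\label{t:upper}
There is an algorithm that runs in time $2^{O(n/d)}\poly(n)$ and, for every $d$-regular host, finds a legal 3-coloring of $H_\chi$ with probability $1-o(1)$.
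\end{thm}

So under either hypothesis, for degrees $d\ge d_0$, a polynomial time algorithm exists if and only if $d=\Omega(n/\log n)$. In particular there is none for large constant degrees, or for $d=n^{0.99}$.

Theorem~\ref{t:lower} rests on an unconditional reduction, which shows that regular hosts can encode every planted instance of bounded degree.

\begin{thm}\label{t:core}
Fix $k,B,\beta$ and $\epsilon>0$. There are constants $C_0,d_0$ with the following property. Suppose that an algorithm handles $(n,d)$ in time $\tau$, where $d\ge d_0$ and $n\ge C_0Nd$. Consider any Boolean $\beta$-planted instance with $N$ variables, in which every scope has size at most $k$ and every variable lies in at most $B$ scopes. Then in time $2^{\epsilon N}\poly(n)\,\tau$ one can find, with probability $1/2-o(1)$, an assignment that violates at most $\epsilon N$ constraints.
\end{thm}

Here $o(1)$ refers to $N\to\infty$, and the degree of $\poly(n)$ is an absolute constant. When the degree of the host is polynomially large, the reduction can be made exact and polynomial.

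\begin{thm}\label{t:poly}
Fix a rational $0<\alpha<1$, and let $d(n)$ be the least odd integer that is at least $n^\alpha$. Suppose that a polynomial time algorithm handles $(n,d(n))$ for all large even $n$. Then for all constants $k,\beta$ there is a polynomial time algorithm that, with probability at least $1/3$, satisfies all constraints of a $\beta$-planted instance over $\{0,1,2\}$ with uniform hidden assignment and arbitrary scopes of size at most $k$.
\end{thm}

For $\beta=1/2$, this amounts to inverting a function $\{0,1,2\}^N\to\{0,1\}^m$ in which each output is an independent random predicate of $k$ inputs. This is a ternary variant, with independent predicates, of Goldreich's candidate one-way function~\cite{Gol}. Functions of this type can be inverted when $m/N$ is exponentially large in $k$~\cite{BQ}, but Theorem~\ref{t:poly} would invert them for every $m$. So their one-wayness, for a single choice of $k$ and $m$, also answers the question of David and Feige in the negative.

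We do not prove NP-hardness. Our hosts can be sampled efficiently, and for such hosts an average-case hypothesis is to be expected. Indeed, any preimage of $H_\chi$ under the map that takes the sampler's coins and $\chi$ to $H_\chi$ contains a legal coloring. Hardness of coloring therefore makes this map hard to invert.

\subsection{Related work}

Algorithmic work after~\cite{DF} has weakened the spectral requirement. Kumar, Louis and Tulsiani~\cite{KLT} treated pseudorandom colorings of graphs of low threshold rank. Bafna, Hsieh and Kothari~\cite{BHK} considered one-sided expanders, and Hsieh~\cite{Hsi} considered graphs with few large positive eigenvalues. Closest to our question, Buhai, Hua, Steurer and V\'ari-Kakas~\cite{BHSV} studied random planting in hosts of low threshold rank, and colored all vertices when the host is a one-sided expander. Wrzos-Kaminska~\cite{Wrz} gave a sublinear time algorithm for expander hosts. A $d$-regular graph has $O(n/d)$ eigenvalues of absolute value $\Omega(d)$. Hence Theorem~\ref{t:lower} shows that, for coloring all vertices, an exponential dependence on the threshold rank cannot be avoided.

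In the hardness results of~\cite{FK,DF,BHSV} the adversary chooses the coloring, or modifies the graph after seeing it. We know of no earlier hardness result for 3-coloring in which the coloring is random and the adversary acts before it is drawn. For larger numbers of colors, sparse random hosts are themselves predicted to be hard in some range of degrees. No such range is predicted for three colors~\cite{KZ}.

We use several existing ideas. Simulating a planted distribution without knowing its host is the plan of the hardness proof for random hosts in~\cite{DF}. The rigidity of powers of a triangle is due to Greenwell and Lov\'asz~\cite{GL}, and related product graphs serve as dictatorship tests in~\cite{DMR}. Comparing planted and unplanted instances by a second moment calculation is the method of quiet planting~\cite{AC,KZ}.

\section{Overview of proofs}

We describe the ideas here. Complete proofs are in the appendix.

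\subsection{Hiding the planted coloring among decoys}

Let $U$ be a small set of vertices and $W$ a larger one. The adversary picks several \emph{decoy} colorings of $U\cup W$, each uniform on $W$. It joins two vertices if they have different colors in every decoy. Now plant a random coloring. An edge survives exactly if its endpoints also have different planted colors. The effect of planting is thus to add one more coloring to the list of decoys.

The surviving graph is symmetric in the colorings on this list. By the theorem of Greenwell and Lov\'asz, it has no other legal 3-colorings. So the gadget confines the colors on $U$ to a table, and the planted pattern is one row of that table.

The gadget also reveals how many times each row occurs, and the planted row has one extra occurrence. We give every row a geometrically distributed number of decoys. Since this distribution has no memory, the multiplicities reveal nothing beyond which rows are present. The rows that are present form exactly a $\beta$-planted table. Consequently, the planted gadget can be sampled from the table alone.

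\subsection{Making the host regular}

Padding the host to degree $d$ could betray the planted coloring, because the degree of a vertex in the host depends on which colorings are decoys. When $d$ is even, even the parity of this degree needs protection. We first bring all gadget vertices to a common degree by attaching many long paths. Planting breaks these paths and detaches a third of them at the first edge, so their number is hidden. After that all degrees are known. Each vertex is completed to degree $d$ by a private graph on $O(d)$ vertices. An instance with $N$ variables gives a host with $O(Nd)$ vertices, which accounts for the exponent $n/d$.

\subsection{From noisy XOR to random tables}

Two differences must be bridged. First, a random table carries information about all parities of its scope, whereas an XOR sample concerns just one. We choose the parity at random, which gives the right distribution on average. Parities of few variables are not available from the samples, but they form only about a $2^{-k}$ fraction of all parities, and omitting them is cheap.

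Second, tables impose hard constraints, whereas the samples are noisy. We give each table a private auxiliary variable. On average, the hidden assignment leaves this variable slightly more allowed values than an unrelated assignment does. Further random constraints on the auxiliary variables turn this surplus into satisfiability.

\subsection{The algorithm}

We guess the colors of random vertices and propagate the consequences. Almost every vertex has many neighbors in both other color classes. Because of this, a correct guess typically removes $\Omega(d)$ entries from the lists of available colors, and $O(n/d)$ guesses suffice.

\subsection{Some open questions}

\emph{Is the problem NP-hard?} In a reduction from SAT the host could depend on a satisfying assignment, so the remark on one-way functions does not exclude this.

\emph{What is the least degree at which the problem is hard?} Our $d_0$ is very large and depends on the constants in the hypothesis.

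\appendix

\section{Organization of the technical sections}

Section~\ref{s:host} constructs the hosts. Section~\ref{s:red} proves Theorems~\ref{t:poly} and~\ref{t:core}. Section~\ref{s:hyp} derives Theorem~\ref{t:lower}, and Section~\ref{s:alg} proves Theorem~\ref{t:upper}. Section~\ref{s:facts} states the known facts that we use.

\subsection{Notation and definitions}\label{s:not}

The \emph{shape} of a 3-coloring of a set $U$ is the partition of $U$ into color classes, without the names of the colors. A \emph{$\beta$-list around} a shape $\rho$ is a random set of shapes on $U$. It contains $\rho$, and contains every other shape independently with probability $1-\beta$.

Suppose that the patterns $z$ of a scope are assigned distinct shapes $\rho_z$. The \emph{list of a table} $T$ contains $\rho_z$ exactly when $z\in T$. It contains each shape that is not of the form $\rho_z$ independently with probability $1-\beta$. The list of a $\beta$-planted table is then a $\beta$-list around the shape of the hidden pattern.

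All distributions that our algorithms sample have rational probabilities. We ignore the negligible error of sampling them with fair coins. ``With high probability'' means with probability $1-o(1)$.

\section{Construction of the hosts}\label{s:host}

\subsection{The decoy gadget}

\begin{lem}\label{l:gadget}
Fix $\beta$ and an integer $u$. For every $0<\delta\le1/2$ there are integers $M,t,\ell\le\delta^{-O(1)}$, with $t$ even, such that the following holds. For every nonempty set $U$ of size at most $u$ there are a random graph $D$ and a randomized algorithm $\Sim$, running in time $\delta^{-O(1)}$, with these properties.
\begin{enumerate}
\item The vertices of $D$ are those of $U$, a set $W$ of $M$ new vertices, and at most $(u+M)t\ell$ \emph{path vertices}. The set $U$ is independent. Vertices in $U\cup W$ have degree $t$. Path vertices have degree $2$ and induce disjoint paths with $2\ell$ vertices each.
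\item Let $\xi$ be any coloring of $U$, and extend it uniformly at random to a coloring $\chi$ of $D$. Let $\Gamma$ be the union of the components of $D_\chi$ that meet $U\cup W$, with the path vertices unlabeled. Let $\cT$ be a $\beta$-list around the shape of $\xi$. Then the distributions of $\Gamma$ and $\Sim(\cT)$ are within statistical distance $\delta$.
\item For such a $\cT$, with probability at least $1-\delta$, every legal 3-coloring of $\Sim(\cT)$ has on $U$ a shape that belongs to $\cT$.
\end{enumerate}
There is also a \emph{short gadget} with the same properties, except that $\ell=1$ and each path vertex is a leaf attached to $U\cup W$.
\end{lem}

\begin{proof}
Set
\[
R_0=1+3^u\left\lceil\beta^{-1}\ln(2\cdot3^u/\delta)\right\rceil,
\qquad
M=3^{R_0}\left\lceil\ln(2\cdot3^{R_0}/\delta)\right\rceil .
\]
Then $R_0=O(\log(1/\delta))$ and $M\le\delta^{-O(1)}$. We choose $t\ge2(u+M)$ and $\ell$ below.

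The \emph{product graph} of a collection of colorings of $U\cup W$ joins two vertices, not both in $U$, if every coloring in the collection gives them different colors. A \emph{random extension} of a shape is a coloring that has this shape on $U$ and has independent uniform colors on $W$. Renaming the colors of a random extension changes neither the product graph nor the distribution on $W$. So the distribution of the product graph of independent random extensions depends only on the multiset of their shapes.

\emph{The graph $D$.} For each shape $\rho$, independently draw $\mu_\rho$ with $\Pr[\mu_\rho=j]=\beta(1-\beta)^j$ for $j\ge0$. Put $R=1+\sum_\rho\mu_\rho$. If $R\le R_0$, take $\mu_\rho$ independent random extensions of each $\rho$, and let $F$ be their product graph. If $R>R_0$, let $F$ be the edgeless graph on $U\cup W$.

To every $v\in U\cup W$ attach $t-\deg_F(v)$ \emph{stubs}. A stub is a path with $\ell$ edges that starts at $v$ and otherwise consists of new vertices. The total number of stubs is even. Pair up their far ends in some fixed way, and join each pair by an edge. This gives $D$, and item~1 holds. In the short gadget, take $\ell=1$ and do not join the far ends.

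\emph{The algorithm $\Sim$.} For each $\rho\in\cT$, draw a multiplicity distributed as $1+\mu_\rho$, independently. If the multiplicities sum to at most $R_0$, form the product graph of that many independent random extensions of each shape. Otherwise take the edgeless graph. Then attach $t$ pendant paths to every vertex of $U\cup W$. Their lengths are independent copies of a variable $g\in\{0,\dots,\ell\}$ with $\Pr[g\ge j]=(2/3)^j$ for $j\le\ell$. Length zero means that no path is attached.

\emph{Item 2.} Let $\rho^*$ be the shape of $\xi$. On $U\cup W$, the coloring $\chi$ is a random extension of $\rho^*$. Hence, when $R\le R_0$, the graph $F_\chi$ is the product graph of independent random extensions with multiplicities
\[
\mu'_\rho=\mu_\rho+\mathbf 1[\rho=\rho^*].
\]
These sum to $R$. The support of $\mu'$ is a $\beta$-list around $\rho^*$. Conditioned on $\mu_\rho\ge1$, the variable $\mu_\rho$ is distributed as $1+\mu_\rho$. So, given the support, all nonzero entries of $\mu'$ are independent with this distribution, including the entry of $\rho^*$. It follows that $F_\chi$ has exactly the distribution of the graph that $\Sim$ builds before attaching paths.

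Now condition on $F$ and on the colors of $U\cup W$. The stubs consist of fresh vertices, so their edges survive independently with probability $2/3$. For each stub, the number of edges before the first deleted one is distributed as $g$. Except with probability $(u+M)t(2/3)^\ell$, all these numbers are below $\ell$. In that case $\Gamma$ is $F_\chi$ with pendant paths of these lengths. For the short gadget this description of $\Gamma$ is always valid.

The remaining difference is that $v$ has $t-\deg_F(v)$ stubs, rather than $t$. This affects only the number of pendant paths of positive length at $v$, which is binomial. By Fact~\ref{f:bin}, the statistical distance summed over all $v$ is $O((u+M)^2/\sqrt t)$. Choose $t$, and then $\ell$, so that each of the two errors is at most $\delta/2$. Both can be taken to be $\delta^{-O(1)}$.

\emph{Item 3.} There are at most $3^u$ shapes, so a union bound gives $\Pr[R>R_0]\le\delta/2$. Suppose that $\Sim$ uses $R\le R_0$ colorings. The \emph{type} of a vertex is the vector $y\in\{0,1,2\}^R$ of its colors. Except with probability $3^{R_0}\exp(-M/3^{R_0})\le\delta/2$, every type occurs in $W$. Choose one representative of each type in $W$. The representatives induce $K_3^R$.

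Let $\psi$ be a legal 3-coloring. By Fact~\ref{f:GL} there are an index $j$ and a permutation $\pi$ such that the representative of every type $y$ has color $\pi(y_j)$. A vertex of $U$ of type $y$ is adjacent to the representatives of $y+(1,\dots,1)$ and $y+(2,\dots,2)$, with addition modulo 3. So it too has color $\pi(y_j)$. Thus $\psi$ has the same shape on $U$ as the $j$th coloring, and this shape is in $\cT$.
\end{proof}

\subsection{Assembling a regular host}

Let $F_0$ be a graph, called the \emph{frame}, and let $U_1,\dots,U_m$ be sets of its vertices. The \emph{skeleton} $H'$ is the union of $F_0$ and independent gadgets $D_1,\dots,D_m$ on these sets. The gadgets share no vertices outside the frame.

For a uniform coloring $\chi$, the graph $H'_\chi$ consists of $(F_0)_\chi$, the graphs $\Gamma_1,\dots,\Gamma_m$, and some detached paths with at most $2\ell$ vertices each. The \emph{census} is the list of the numbers of detached paths of each length. Given the colors on the frame, the $\Gamma_i$ are independent and distributed as in Lemma~\ref{l:gadget}(2).

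\begin{lem}\label{l:regular}
Suppose that the skeleton always has at most $n'$ vertices and maximum degree at most $d$, and that its degrees are even if $d$ is even. Let $n\ge(d+3)(n'+1)$, and let $\mathcal A$ handle $(n,d)$. Given $F_0$, the sets $U_i$, the graph $(F_0)_\chi$, the graphs $\Gamma_i$ and the census, one can legally 3-color $H'_\chi$ with probability at least $1/2$, using $\poly(n)$ time and one call to $\mathcal A$.
\end{lem}

\begin{proof}
We complete $H'$ to a $d$-regular graph. To each vertex $v$ with $r=d-\deg_{H'}(v)>0$ attach a private \emph{pad}, as follows.
\begin{itemize}
\item If $r$ is even, take $K_{d+1}$ and remove a matching with $r/2$ edges.
\item If $r$ is odd, then $d$ is odd. Take $K_{d+2}$, and remove a path with $r$ inner vertices and a perfect matching on the other $d-r$ vertices.
\end{itemize}
In both cases $r$ vertices have degree $d-1$ and the rest have degree $d$. Join $v$ to those $r$ vertices. At most $(d+3)n'$ vertices have been used. Put a fixed $d$-regular graph on the remaining vertices. One exists because there are more than $d$ of them and $nd$ is even. Finally, label all vertices at random, and call the result $H$. It is chosen independently of the coloring, so $\mathcal A$ colors $H_\chi$ with probability at least $1/2$.

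It remains to sample $H_\chi$ from the given data. The data determine $H'_\chi$ up to the names of the path vertices. By Lemma~\ref{l:gadget}(1), they also determine the degree in $H'$ of every vertex, and hence its pad. A pad meets the rest of the graph in one vertex $v$. By symmetry among the colors, the distribution of the surviving edges of the pad, including those at $v$, does not depend on $\chi(v)$. So we may sample them independently for each pad, without knowing $\chi$. We then plant a random coloring in the remaining component and label the vertices at random.
\end{proof}

\section{Reductions from planted instances}\label{s:red}

\subsection{The polynomial reduction}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
The frame consists of a clique $A$ on nine vertices and one isolated vertex for each variable. Let $U_i=A\cup S_i$. Use short gadgets with $u=k+9$ and $\delta=1/(40m)$. The size and the maximum degree of the skeleton are polynomial in $N+m$. So Lemma~\ref{l:regular} applies to $(n,d(n))$ for some even $n$ that is polynomial in $N+m$.

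Draw a uniform coloring $\chi_0$ of $A$. Together with the hidden assignment $x$, it forms a uniform coloring of the frame. The surviving frame edges depend only on $\chi_0$. With probability at least $1-3(2/3)^9>0.92$, all three colors appear in $A$. In that case distinct patterns $z\in\{0,1,2\}^{S_i}$ give distinct shapes $\rho_z$ to the coloring $(\chi_0,z)$ of $U_i$. Let $\cT_i$ be the list of $T_i$, as in Section~\ref{s:not}.

Compute the graphs $\Sim(\cT_i)$ and use them in place of the $\Gamma_i$. For short gadgets the census is a single number, so we run the procedure of Lemma~\ref{l:regular} for each of its polynomially many values.

By Lemma~\ref{l:gadget}(2), we can couple our graphs with the true $\Gamma_i$ so that all of them agree, except with probability $m\delta$. Except with probability $m\delta$, they all satisfy item~3 as well. Thus, with probability at least $0.5-0.08-2m\delta>1/3$, these events hold and the run with the true census returns a legal coloring $\psi$.

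The surviving graph on $A$ is complete tripartite, so after renaming colors $\psi=\chi_0$ on $A$. Let $z$ be the restriction of $\psi$ to the variables. For every $i$, its shape on $U_i$ lies in $\cT_i$. Hence $z|_{S_i}\in T_i$. We check the assignments obtained from all runs and output one that satisfies all constraints.
\end{proof}

\subsection{The reduction for all degrees}

For constant $d$ the gadgets must have constant size, so a small fraction of them are simulated incorrectly. We repair these by guessing a few values of the hidden assignment.

\begin{proof}[Proof of Theorem~\ref{t:core}]
Note that $m\le BN$. Let $\eta>0$ be a small constant, fixed at the end. Choose an odd $a$ with $6(2/3)^a\le\eta$.

\emph{The frame.} For each variable $v$ take two cliques $A_v$ and $A'_v$ of size $a$ that share one vertex $o_v$. Draw a random 4-regular graph $X$ on the variables. For every edge $vw$ of $X$, join $A_v$ completely to $A_w$. Let
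\[
U_i=\bigcup_{v\in S_i}(A_v\cup A'_v),
\]
and use the gadgets of Lemma~\ref{l:gadget} with $u=2ak$ and $\delta=\eta$. All degrees in the skeleton are even and at most $d_0:=6a+Bt$. The skeleton has $O(N)$ vertices. Hence there is a constant $C_0$ such that Lemma~\ref{l:regular} applies whenever $d\ge d_0$ and $n\ge C_0Nd$.

Draw a uniform coloring $\chi_0$ of the frame. For $z\in\{0,1\}^N$, obtain $\chi_z$ from $\chi_0$ as follows: for each $v$ with $z_v=1$, exchange on $A'_v$ the two colors other than $\chi_0(o_v)$. All the $\chi_z$ leave the same frame edges. For the hidden assignment $x$, the map $\chi_0\mapsto\chi_x$ is a bijection, so $\chi_x$ is uniform. It will be the planted coloring of the frame.

Call a variable $v$ \emph{bad} if $\chi_0$ misses a color on $A_v$ or on $A'_v$. With high probability at most $2\eta N$ variables are bad.

\emph{Simulation.} Suppose that $S_i$ contains no bad variable. The shape of $\chi_z$ on $U_i$ determines $\chi_z|_{U_i}$, because each $A_v$ displays all three colors. It therefore determines $z|_{S_i}$. So the list $\cT_i$ of $T_i$ is defined, and we compute $\Gamma'_i=\Sim(\cT_i)$.

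\emph{Repair.} For each coloring $\xi$ of $U_i$, take an optimal coupling of the two distributions in Lemma~\ref{l:gadget}(2). It gives a randomized map that turns a sample of $\Sim(\cT)$ into an exact sample of $\Gamma$, and that changes its input with probability at most $\eta$. Both distributions have finite support and do not depend on $N$, so these maps can be tabulated in constant time.

To \emph{repair} constraint $i$ using values $z$ for its variables, apply to $\Gamma'_i$ the map for $\xi=\chi_z|_{U_i}$. If $S_i$ contains a bad variable, draw a fresh sample of $\Gamma$ for this $\xi$ instead. The random bits for repairing each constraint are drawn once, in advance.

Let $\Gamma_i$ be the result of repairing constraint $i$ using $x$. Given $X$ and $\chi_0$, the $\Gamma_i$ are independent and have exactly the distributions required by Lemma~\ref{l:regular}. Let $I^*$ be the set of those $i$ for which $S_i$ contains a bad variable or $\Gamma_i\ne\Gamma'_i$. With high probability $|I^*|\le4B\eta N$.

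The algorithm tries every set $I$ of at most $4B\eta N$ constraints, every assignment to their variables, and every census. In each trial it repairs the constraints in $I$, keeps $\Gamma'_i$ for the others, and runs the procedure of Lemma~\ref{l:regular}. Calls to the coloring algorithm are cut off after time $\tau$. One trial has the right set, the right values and the right census. With probability $1/2-o(1)$, that trial returns a legal coloring $\psi$.

\emph{Decoding.} Delete the bad variables from $X$, and let $V'$ be the largest remaining component. By Fact~\ref{f:exp}, with high probability $V'$ misses only $O(\eta N)$ variables.

If $v,w\in V'$ are adjacent, the surviving graph on $A_v\cup A_w$ is complete tripartite, and each of $A_v,A_w$ meets all three parts. So after renaming colors, $\psi=\chi_0$ on every $A_v$ with $v\in V'$. On such an $A'_v$, the coloring $\psi$ differs from $\chi_0$ by a permutation that fixes $\chi_0(o_v)$. Hence there is a $z$ with $\psi=\chi_z$ on $A_v\cup A'_v$ for all $v\in V'$.

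This $z$ satisfies constraint $i$ provided that $i\notin I^*$, that $S_i\subseteq V'$, and that $\Gamma'_i$ has the property in Lemma~\ref{l:gadget}(3). With high probability this excludes only $O(B\eta N)$ constraints, where the hidden constant is absolute. The algorithm decodes in this way in every trial and outputs the best assignment found.

The number of trials is at most
\[
\sum_{j\le4B\eta N}\binom{BN}{j}\cdot2^{4Bk\eta N}\cdot O(N)^{2\ell}.
\]
For small enough $\eta$ and large $N$, this is at most $2^{\epsilon N}$, and at most $\epsilon N$ constraints are violated.
\end{proof}

\paragraph{Random scopes.} We will apply Theorem~\ref{t:core} to instances with $O(N)$ variables and $O(N)$ random scopes of bounded size. In these instances, the number of scopes containing a given variable has bounded second moment, and the expected number of scopes with a repeated variable is $O(1)$. Discard the scopes that have a repeated variable or a variable lying in more than $B$ scopes. In expectation $O(N/B)+O(1)$ scopes are discarded. Taking $B$ large and using Markov's inequality, the conclusion of Theorem~\ref{t:core} holds for the whole instance with probability at least $0.49-o(1)$.

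\section{Hardness under the two hypotheses}\label{s:hyp}

\subsection{Planted $k$-SAT}

\begin{lem}\label{l:sat}
For all $k,\Delta,\epsilon$ there are $C_1,d_0$ with the following property. Suppose that an algorithm handles $(n,d)$ in time $\tau$, where $d\ge d_0$ and $n\ge C_1Nd$, and that $N$ is large. Then in time $2^{\epsilon N/2}\poly(n)\,\tau$ one can find, with probability at least $1/3$, an assignment that violates at most $\epsilon N$ clauses of planted $k$-SAT at density $\Delta$.
\end{lem}

\begin{proof}
Let $\eta=\epsilon/(16k)$. For a $\beta$-planted table on $k$ Boolean variables, let $p_1$ be the probability that exactly one pattern is missing, and $p_2$ the probability that more are missing. As $\beta\to0$ we have $p_2/p_1\to0$. Fix $\beta$ with $(\Delta+\eta)p_2\le\eta p_1$.

We generate a $\beta$-planted instance with $\lceil(\Delta+\eta)N/p_1\rceil$ uniform scopes, whose hidden assignment is that of the formula. First draw the number of missing patterns for each constraint. These numbers are independent of the scopes and of the assignment. With high probability, between $\Delta N$ and $(\Delta+2\eta)N$ constraints miss one pattern, and at most $2\eta N$ miss more.

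A constraint that misses no pattern is sampled directly. A constraint that misses one pattern is distributed exactly as a planted clause, so we use the input clauses for the first $\Delta N$ of these. For the remaining constraints, of which there are at most $4\eta N$, draw the scopes. Then try all values of their variables, sampling the tables according to those values. There are at most $2^{\epsilon N/4}$ trials, and one of them produces the correct distribution. Apply Theorem~\ref{t:core} with parameter $\epsilon/4$ in every trial, and output the best assignment.
\end{proof}

\subsection{Noisy XOR}

\begin{lem}\label{l:xor}
For every odd $K\ge7$ and every large enough $C$ there are $C_1,d_0$ with the following property. Suppose that an algorithm handles $(n,d)$ in time $\tau$, where $d\ge d_0$ and $n\ge C_1Nd$, and that $N$ is large. Then in time $2^{N/(2C^{0.7})}\poly(n)\,\tau$ one can distinguish planted from null $K$-XOR at density $C$ with advantage at least $1/10$.
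\end{lem}

\begin{proof}
Let $k$ be the largest multiple of 6 with $k^42^{4k/3}\le C$. Let $L=2^r$ be the least power of two that is at least $k^22^{4k/3}$. Put
\[
\theta=2^{-k/6},\qquad j_0=K(2K-2),\qquad m=20LN,\qquad m'=(r-1)m+3N .
\]
Boolean values are $\pm1$ in this proof. For $z\in\{\pm1\}^k$ and $J\subseteq[k]$, write $z^J=\prod_{j\in J}z_j$.

\emph{Step 1: parities of all large orders.} For large $k$ we have $CN\ge3km+N$ samples. Keep $km$ of them. Among the others, form $km$ disjoint pairs whose members have the same first variable. Multiplying the two members of a pair gives a sample on a uniform $(2K-2)$-tuple, with bias $1/4$ rather than $1/2$. (The bias is the expectation of the noise sign.) All these samples are independent given $x$.

Since $K$ is odd, it is coprime to $2K-2$. So every $j$ with $j_0\le j\le k$ equals $j_1K+j_2(2K-2)$ for some $j_1,j_2\ge0$. Multiplying $j_1$ samples of the first kind and $j_2$ of the second gives a sample on a uniform $j$-tuple. Its bias is $2^{-j_1-2j_2}\ge2^{-j/(K-1)}\ge\theta$. By adding noise we make the bias exactly $\theta$.

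For each $i\le m$ choose a uniform $J_i\subseteq[k]$. If $|J_i|\ge j_0$, produce a fresh sample of order $|J_i|$. Place its variables in the positions $J_i$ of a $k$-tuple $S_i$, fill the other positions uniformly, and let $b_i$ be its label. If $|J_i|<j_0$, choose $S_i$ and $b_i$ uniformly. Let $\cZ=(S_i,J_i,b_i)_{i\le m}$.

Given $x$, these triples are independent, and $S_i,J_i$ are independent and uniform. In the planted case,
\begin{equation}\label{e:bias}
\E[b_i\mid x,S_i,J_i]=\theta\,(x_{S_i})^{J_i}\qquad\text{when }|J_i|\ge j_0 .
\end{equation}
In the null case the $b_i$ are uniform.

\emph{Step 2: the target distribution.} The variables are $x\in\{\pm1\}^N$ and blocks $y_1,\dots,y_m\in\{\pm1\}^r$. There are two kinds of constraints.
\begin{itemize}
\item For $i\le m$, a \emph{main} constraint has scope $(S_i,y_i)$. We write its table as a function $g_i:\{\pm1\}^k\times\{\pm1\}^r\to\{\pm1\}$, with $+1$ marking the allowed patterns.
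\item Each of $m'$ \emph{auxiliary} constraints has as its scope $k'$ independent uniform blocks. The constant $k'$ is chosen in Step~4.
\end{itemize}
Let $P$ be the distribution in which the hidden assignment $(x,y)$ and the scopes are uniform and the tables are $\frac12$-planted. (If a scope repeats a variable, its table is still indexed by all tuples of values.)

Suppose instead that all tables are uniformly random. There are $2^{N+rm}$ assignments and $rm+3N$ constraints. So for a small enough constant $\epsilon$, the probability that some assignment violates at most $\epsilon N$ constraints is at most
\begin{equation}\label{e:null}
2^{-2N}\sum_{j\le\epsilon N}\binom{m+m'}{j}\le2^{-N}.
\end{equation}
Call a run of the algorithm of Theorem~\ref{t:core} \emph{successful} if it finds such an assignment. Under $P$ it is successful with probability at least $0.49-o(1)$.

\emph{Step 3: simulating the main tables.} Densities are taken with respect to a uniform table $g$, and $\E_0$ denotes expectation over such a table. Let $\bar g(z)$ be the average of $g(z,y)$ over $y$. Under $P$, given $x$ and $S_i$, the table $g_i$ has density $1+\bar g(x_{S_i})$. Given also $g_i$, the block $y_i$ is uniform in
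\[
Y_i=\{y:g_i(x_{S_i},y)=1\}.
\]

Expand $\bar g(z)=\sum_J\hat g_Jz^J$. For uniform $g$, the coefficients $\hat g_J$ are uncorrelated, and each is an average of $2^kL$ independent signs. Call $g$ \emph{flat} if $|\hat g_J|\le\theta2^{-k}/4$ for all $J$. By Hoeffding's inequality, for large $k$, a uniform $g$ fails to be flat with probability at most
\[
2^{k+1}\exp(-L\theta^22^{-k}/32)\le2^{k+1}e^{-k^2/32}\le1/(2^kL).
\]
Define $h_J(g)=2^k\hat g_J/\theta$ if $g$ is flat and $|J|\ge j_0$, and $h_J(g)=0$ otherwise. Then $|h_J|\le1/4$ and $h_J(-g)=-h_J(g)$. So
\[
q_i(g)=1+b_ih_{J_i}(g)
\]
is a density, and we can sample from it knowing only $\cZ$. Let $Q_\cZ$ be the distribution of instances in which each $g_i$ is drawn from $q_i$, and the auxiliary scopes and tables are uniform.

For the analysis of the planted case, define
\[
f_i(g)=
\begin{cases}
\sum_{|J|<j_0}\hat g_J\,(x_{S_i})^J&\text{if $g$ is flat,}\\
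\bar g(x_{S_i})&\text{otherwise,}
\end{cases}
\qquad p_i=q_i+f_i .
\]
The function $f_i$ is odd. On flat tables $|f_i|\le1/4$, and on the others $q_i=1$ and $f_i\ge-1$. Hence $p_i$ is a density. By~\eqref{e:bias}, the average of $p_i$ over $(J_i,b_i)$ is exactly $1+\bar g(x_{S_i})$.

Let $P_{x,\cZ}$ be the following distribution. Draw each $g_i$ from $p_i$, draw each $y_i$ uniformly from $Y_i$, and plant $y$ in the auxiliary constraints. The average of $P_{x,\cZ}$ over $(x,\cZ)$ is $P$.

There are at most $k^{j_0}$ sets $J$ with $|J|<j_0$, and $q_i\ge3/4$. Therefore
\[
\E_0\left[\frac{p_i^2}{q_i}\right]=1+\E_0\left[\frac{f_i^2}{q_i}\right]\le1+\frac43\cdot\frac{k^{j_0}+1}{2^kL}.
\]
Multiplying over the $m=20LN$ main constraints gives
\begin{equation}\label{e:main}
\E_{Q_\cZ}\Big[\prod_i\big(p_i(g_i)/q_i(g_i)\big)^2\Big]\le\exp\big(30k^{j_0}2^{-k}N\big).
\end{equation}

\emph{Step 4: the auxiliary constraints.} Put $s=1+\bar g(x_{S_i})$, so that $|Y_i|=Ls/2$. For uniform $g$, the variable $s\in[0,2]$ has mean $1$ and variance $1/L$. On this interval $s\ln s\ge(s-1)+(s-1)^2/4$. Hence
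\[
\E_P\log_2|Y_i|=r-1+\E_0[s\log_2s]\ge r-1+\frac1{4L}.
\]
The sum of these expectations is at least $m'+2N$. Under $P$ the sizes $|Y_i|$ are independent and lie between $1$ and $L$. So the event
\[
\mathcal W=\Big\{\prod_i|Y_i|\ge2^{m'+N}\Big\}
\]
holds with high probability under $P$.

Fix $x$ and main constraints for which $\mathcal W$ holds. The likelihood ratio of the auxiliary constraints, planted against uniform, is
\[
\Lambda=2^{m'}\Pr_{y\in\prod_iY_i}[\,y\text{ satisfies all auxiliary constraints}\,].
\]
Take $y,y'$ independent and uniform in $\prod_iY_i$, and let $\gamma$ be the fraction of blocks on which they agree. They both satisfy a uniform auxiliary constraint with probability $(1+\gamma^{k'})/4$. Therefore $\E\Lambda^2=\E(1+\gamma^{k'})^{m'}$.

Choose a constant $\nu>0$ with $\sum_{j\le\nu m}\binom mjL^j\le2^N$. Then
\[
\Pr[\gamma\ge1-\nu]\le\frac{2^N}{\prod_i|Y_i|}\le2^{-m'},
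\]
so this event contributes at most $1$ to $\E\Lambda^2$. Choose $k'$ with $m'(1-\nu)^{k'}\le2^{-k}N$. We obtain $\E\Lambda^2\le1+\exp(2^{-k}N)$. Together with~\eqref{e:main}, this shows that for all $x$ and $\cZ$,
\begin{equation}\label{e:second}
\E_{Q_\cZ}\left[\left(\frac{dP_{x,\cZ}}{dQ_\cZ}\right)^2\mathbf 1_{\mathcal W}\right]\le\Xi:=2\exp\big(31k^{j_0}2^{-k}N\big).
\end{equation}

\emph{Step 5: the distinguisher.} Compute $\cZ$ once. Draw $\lceil N\Xi\rceil$ independent instances from $Q_\cZ$, and run the algorithm of Theorem~\ref{t:core} on each. Accept if some run is successful.

In the null case the $b_i$ are uniform, so each instance by itself has uniform tables. By~\eqref{e:null} we accept with probability at most $\lceil N\Xi\rceil2^{-N}=o(1)$.

Consider the planted case. Under $P$, with probability at least $0.4$, the run is successful and $\mathcal W$ holds. So with probability at least $0.2$ over $(x,\cZ)$, this event has probability at least $0.2$ under $P_{x,\cZ}$. For such $(x,\cZ)$, the Cauchy--Schwarz inequality and~\eqref{e:second} show that a run on $Q_\cZ$ is successful with probability at least $0.04/\Xi$. Hence we accept with probability at least $0.2-o(1)$.

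Finally, $k^{j_0}2^{-k}=C^{-3/4+o(1)}$ as $C\to\infty$. The instances have $O(N)$ variables. For large $C$, and a small enough error parameter in Theorem~\ref{t:core}, the running time is as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}

Under Hypothesis~\ref{h:sat} let $\sigma=\epsilon$. Under Hypothesis~\ref{h:xor} let $\sigma=C^{-0.7}$, for a value of $C$ that satisfies the hypothesis and is large enough for Lemma~\ref{l:xor}. Take $C_1$ and $d_0$ from the corresponding lemma.

Suppose that an algorithm handles, in time $2^{cn/d}$, infinitely many pairs with $d_0\le d\le cn/\log_2n$. For such a pair put $N=\lfloor n/(C_1d)\rfloor$. Then $N$ tends to infinity along these pairs, and
\[
\log_2n\le cn/d\le2cC_1N .
\]
Given a source instance with $N$ variables, run the reduction for every pair with $n\le2^{2cC_1N}$, $d\ge d_0$ and $n\ge C_1Nd$. Cut off each call to the coloring algorithm after $2^{2cC_1N}$ steps. For SAT, output the best assignment found. For XOR, accept if any run accepts. The total time is $2^{\sigma N/2+O(cC_1N)}$, which is at most $2^{\sigma N}$ when $c$ is small.

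For XOR, at most $2^{\sigma N}$ instances are generated, so by~\eqref{e:null} the null case is still accepted with probability $o(1)$. In both cases we have violated the hypothesis for infinitely many $N$. \qed

\section{An algorithm for arbitrary regular hosts}\label{s:alg}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
If $d$ is below a sufficiently large constant, use exhaustive search. Otherwise, call a vertex $v$ \emph{typical} if it has at least $d/4$ neighbors in each of the two planted color classes other than its own. By Hoeffding's inequality, $v$ is atypical with probability at most $2e^{-d/72}\le1/(2d)$.

With high probability at most $n/d$ vertices are atypical. For $d\ge\log n$ this follows from Markov's inequality. For $d<\log n$ it follows from McDiarmid's inequality, since the color of one vertex affects at most $d+1$ vertices. Assume that this event holds.

A \emph{run} keeps a list of available colors for every vertex. Initially all lists are $\{0,1,2\}$. Whenever a list becomes a single color, that color is removed from the lists of all neighbors. The run is abandoned if a list becomes empty. Let $F$ be the set of vertices whose lists have at least two colors. While $|F|>2n/d$, choose a uniform $w\in F$ and replace its list by one uniform color from that list. When $|F|\le2n/d$, try all colorings of $F$.

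Suppose that all choices so far agree with $\chi$. Then the list of every vertex $v$ still contains $\chi(v)$. The \emph{gain} of $w\in F$ is the number of its neighbors in $F$ whose lists contain $\chi(w)$. The list of a typical $v\in F$ contains some color $j\ne\chi(v)$. All neighbors of $v$ with planted color $j$ are in $F$, as otherwise $j$ would have been removed from this list. So $v$ contributes at least $d/4$ to the total gain.

At least half of $F$ is typical, so the average gain is at least $d/8$. No gain exceeds $d$, so at least a $1/16$ fraction of $F$ has gain at least $d/16$. Thus with probability at least $1/48$, the next choice agrees with $\chi$ and removes at least $d/16$ list entries.

At most $2n$ entries can be removed in total, so there can be at most $32n/d$ such choices. Hence a run finds a legal coloring with probability at least $48^{-32n/d}$. Each run takes time $3^{2n/d}\poly(n)$, and $\lceil n\cdot48^{32n/d}\rceil$ independent runs suffice.
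\end{proof}

\section{Useful facts}\label{s:facts}

Besides the inequalities of Hoeffding and McDiarmid, we use the following three facts. The graph $K_3^R$ has vertex set $\{0,1,2\}^R$, and two vertices are adjacent if they differ in every coordinate.

\begin{fact}[Greenwell and Lov\'asz~\cite{GL}; see also~\cite{ADFS}]\label{f:GL}
Every legal 3-coloring of $K_3^R$ has the form $y\mapsto\pi(y_j)$, for some coordinate $j$ and some permutation $\pi$ of the colors.
\end{fact}

\begin{fact}[Bollob\'as~\cite{Bol}]\label{f:exp}
There is a constant $h>0$ such that, with high probability, in a random 4-regular graph on $N$ vertices every set $S$ of at most $N/2$ vertices has at least $h|S|$ outgoing edges.
\end{fact}

Consequently, after deleting any $s$ vertices, the components of size at most $N/2$ contain at most $4s/h$ vertices in total, since all their outgoing edges lead to deleted vertices.

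\begin{fact}\label{f:bin}
For $j\le t/2$, the statistical distance between $\mathrm{Bin}(t-j,2/3)$ and $\mathrm{Bin}(t,2/3)$ is $O(j/\sqrt t)$.
\end{fact}

Indeed, the first distribution is unimodal with largest atom $O(1/\sqrt t)$, so shifting it by one moves it a distance $O(1/\sqrt t)$. The second is a mixture of its shifts by at most $j$.

\end{document}
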